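\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\st}{st}

\title{On rational points of Fermat complete intersections over $\C(t)$}
\author{Claude}
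\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the uniformity problem in the geometric Bombieri--Lang conjecture for smooth Fermat complete intersections of large codimension over $\C(t)$, in every dimension and for every exponent $\ell\geq 2$. Such a variety is an abelian cover of $\PP^m$. The first result says that, unless the variety is constant, its rational points lie over a hypersurface whose degree depends only on $m$. The second result says that, when the branch hyperplanes are general, the number of rational points is bounded apart from constant families. Both follow from a rigidity theorem for indiscernible sequences of points and hyperplanes. That theorem also gives a uniform lower bound on numbers of simple zeros.
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle of Diophantine geometry is that varieties of general type have few rational points. Over function fields of characteristic zero this is the geometric Bombieri--Lang conjecture: rational points should not be Zariski dense unless they come from the constants. Caporaso, Harris and Mazur \cite{CHM} discovered, for curves, that conjectures of this type imply bounds which are uniform in families. The same happens in all dimensions by \cite{Abr,AV}. One therefore expects that, in a family of varieties of general type, the rational points of each fibre lie in a proper closed subset of bounded degree, apart from constant phenomena. Proving this is the \emph{uniformity problem}.

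Non-density on an individual variety is known in the case of ample cotangent bundle \cite{Nog} and for many finite covers of abelian varieties \cite{XY,BJ}; see \cite{Xie} for a survey. The published uniform bounds that we know of involve a further invariant, such as the number of singular fibres \cite{Cap} or the Mordell--Weil rank \cite{DGH}, or count only points of small height on abelian varieties \cite{LY}.

Put $K:=\C(t)$. Let $\ell\geq2$, and let $L_1,\dots,L_N$ be linear forms on $K^{m+1}$ in \emph{general position}, i.e.\ any $m+1$ of them are independent. The associated \emph{Fermat complete intersection} is
$$X:=\{z\in\PP^{N-1}:(z_1^\ell:\dots:z_N^\ell)=(L_1(p):\dots:L_N(p))\text{ for some }p\in\PP^m\}.$$
It is a smooth intersection of $N-1-m$ diagonal hypersurfaces of degree $\ell$, and $z\mapsto p$ is a finite map $\pi\colon X\to\PP^m$. It is of general type for $N>2m+2$ and simply connected for $m\geq2$, so methods based on abelian varieties do not apply to it. We call $X$ \emph{constant} if all the $L_i$ have coefficients in $\C$ after a linear change of coordinates and multiplication of each $L_i$ by an $\ell$-th power. In Section~\ref{sec:proofs} we prove the following.

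\begin{theorem}\label{thm:A}
For every $m\geq1$ there are $N_0$ and $d$ such that, for all $N\geq N_0$, all $\ell\geq 2$ and all $X$ as above:
\begin{enumerate}
\item if $X$ is not constant, then $\pi(X(K))$ lies in a hypersurface of degree at most $d$;
\item if $X$ is constant, then the same holds for the non-constant points of $\pi(X(K))$.
\end{enumerate}
\end{theorem}

The hypersurface cannot be omitted (see Section~\ref{sec:last}). For general hyperplanes we can say more. A \emph{constant set} is a set $\iota(\PP^{m'}(\C))$, where $m'\geq0$ and $\iota\colon\PP^{m'}\to\PP^m$ is a linear embedding over $K$.

\begin{theorem}\label{thm:B}
For all $m\geq1$ and $r\geq4$ there are $N_1$, $M$ and a dense open set $U\subseteq(\PP^m_\C)^{N_1}$ with the following property. If $N\geq N_1$ and $(L_1,\dots,L_{N_1})\in U(K)$, then:
\begin{enumerate}
\item $\pi(X(K))$ is covered by $M$ constant sets;
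\item $|\pi(X(K))|\leq M$, unless some line over $K$ meets $r$ of the hyperplanes in distinct points all of whose cross-ratios are in $\C$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:A} is deduced from a statement which does not mention powers. By a \emph{cross-ratio} of two forms and two points we mean
$$\rho=\frac{L(p)L'(p')}{L(p')L'(p)},$$
provided that the four values are non-zero. Its height $h(\rho)$ is its degree as a rational function.

\begin{theorem}\label{thm:C}
For every $m\geq 1$ there are $N_0$, $d$ and $\varepsilon>0$ with the following property. Let $L_1,\dots,L_N$ be in general position, $N\geq N_0$, and let $\Sigma\subseteq\PP^m(K)$ lie on no hypersurface of degree at most $d$. Suppose that every cross-ratio $\rho$ of two of the forms and two points of $\Sigma$ has at most $\varepsilon h(\rho)$ simple zeros. Then there are linear coordinates in which all the hyperplanes $L_i=0$, and some point of $\Sigma$, are defined over $\C$.
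\end{theorem}

We also obtain new cases of Lang's conjecture on rational curves (see Corollary~\ref{cor:lang}).

When $\ell$ is large compared with $m$, such questions can be approached through the unit equation \cite{BM}. The difficulty lies in small exponents, for instance in intersections of diagonal quadrics, and there we know of no earlier uniform result for $m\geq 2$. The closest earlier work on these varieties concerns positivity of their cotangent bundles \cite{DR,Der}, which gives information on one variety at a time.

The method is model-theoretic. A failure of uniformity produces indiscernible sequences of forms and points, and we study their heights up to infinitesimals, as is done for globally valued fields \cite{BDHS}. In Section~\ref{sec:zeros}, an auxiliary polynomial shows that multiple zeros must be shared by many terms of the sequence, unless a differential equation intervenes. Section~\ref{sec:ode} deals with the differential equation. In Section~\ref{sec:line}, we show that a sequence on the projective line whose intersections are shared in this way is constant.

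Several ideas are adapted from other work. Bounding multiple zeros by common zeros with a derivative is used in \cite{CZ}. The passage to a foliation goes back to \cite{Bog}. Our determinants follow the interpolation method of \cite{BP}. The Miyaoka--Yau inequality is used to bound sections in \cite{Voj}. We do not solve the uniformity problem for arbitrary varieties of general type, and our constants are not explicit.

\section{Heights and indiscernible grids}\label{sec:grids}

We work in a monster model of the theory of $(V_{\omega+\omega},\in)$ with all elements named. Let $\bk$, $\bR$, $\bK$ be the interpretations of $\C$, $\C[t]$, $\C(t)$. Results on curves and surfaces over $\C$ apply to $\bk$ by transfer. Varieties over $\bK$ are meant in the ordinary sense. Heights and valuations may be nonstandard, while $m,n,r$ and all constants $C$ are standard. A constant $C$ may change from line to line, but never depends on $n$ or $r$. A constant $C_r$ may depend on $r$.

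Put $\delta:=d/dt$. We identify each place $v\in\bk\cup\{\infty\}$ with its valuation. If $v$ is finite, then $\delta$ preserves its valuation ring, and $v(\delta f)=v(f)-1$ whenever $v(f)>0$.

Points and forms are taken up to scalars. We always represent them by primitive vectors over $\bR$ whose first non-zero entry is monic. The \emph{height} $h(x)$ is the largest degree of an entry, and the \emph{jet} of $x$ is $\hat x:=(x,\delta x)$. For $f\in\bK$, put $h(f):=h(1:f)$.

Write $a=O(b)$ if $a\leq Cb$ for some $C$, and $a=o(b)$ if $Ca\leq b$ for all $C$. For sequences of real numbers indexed by $n$, the symbols have their usual meaning. Given a possibly nonstandard integer $H\geq1$, put
$$E:=\{f:h(f)=O(H)\},\qquad E^0:=\{f:h(f)=o(H)\}.$$
These are relatively algebraically closed subfields of $\bK$, closed under $\delta$. For an internal function $\varphi\geq0$ on places, put
$$\|\varphi\|:=\st\Big(\frac1H\sum_v\varphi(v)\Big).$$

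\begin{defin}
A \emph{grid} consists of forms $(L_i)_{i\in\Q}$ and points $(p_j)_{j\in\Q}$ of $\PP^m(\bK)$, $m\geq1$, such that:
\begin{enumerate}
\item[(G1)] the forms are in general position;
\item[(G2)] every hypersurface contains only finitely many $p_j$;
\item[(G3)] all $L_i(p_j)$ are non-zero, and each cross-ratio $\rho$ has $o(h(\rho))$ simple zeros;
\item[(G4)] the two sequences are mutually indiscernible.
\end{enumerate}
The grid is \emph{constant} if its cross-ratios lie in $\bk$.
\end{defin}

\begin{remark}\label{rem:frame}
By indiscernibility, any $m+1$ points of a grid are independent, and either all or none of its cross-ratios lie in $\bk$. Choose coordinates in which $m+2$ of the forms are the standard frame. Then the forms indexed by an open interval avoiding these $m+2$ indices, together with all the points, are again a grid. If the grid is constant, then all its forms and points are defined over $\bk$ in these coordinates.
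\end{remark}

Our main technical result, proved in Section~\ref{sec:proofs}, is:

\begin{theorem}\label{thm:grid}
Every grid is constant.
\end{theorem}

We will use the following notion. Let $F\subseteq\bK$ be a subfield and consider an infinite sequence in $F^s$. Choose a minimal Zariski closed set $V$ containing infinitely many terms, and discard the other terms. Then $V$ is geometrically irreducible and defined over $F$, and each proper closed subset of $V$ contains only finitely many terms. We call $V$ a \emph{limit variety} of the sequence. Passing to subsequences preserves indiscernibility, and we do so freely.

\section{Multiple zeros}\label{sec:zeros}

The aim of this section is to bound the multiple zeros of the values $L_i(p_j)$. We begin with a dimension count.

\begin{lemma}\label{lem:siegel}
For $e,a\geq1$ there is $C$ such that the following holds for all $n\geq 1$ and $T\geq0$. For $1\leq i\leq n$, let $P_i,Q_i\in\C[t,w_1,\dots,w_e]$ be non-zero and coprime, of degree at most $a$ in $w$ and at most $aT$ in $t$. Then $\bigcap_i(P_i,Q_i)$ contains a non-zero polynomial of degree at most $C\sqrt n$ in $w$ and at most $C\sqrt n\,T$ in $t$.
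\end{lemma}

\begin{proof}
The polynomials of degree at most $D$ in $w$ and at most $D'$ in $t$ form a space of dimension $\phi(D,D')=\binom{D+e}{e}(D'+1)$. Take $D\geq2a$ and $D'=DT$. In this space, the multiples of $P_i$ and those of $Q_i$ intersect in the multiples of $P_iQ_i$. So the codimension of their sum is the second difference of $\phi$ with steps the bidegrees of $P_i$ and $Q_i$. This is at most $C\phi(D,D')/D^2$. If $D^2>Cn$, the $n$ subspaces have non-zero intersection.
\end{proof}

Fix $H$, and let $F$ be $E$ or $E^0$. Let $(a_i)_{i\in\N}$ be vectors in $F^{m+1}$, in general position, with $h(a_i)\leq CH$. Let $V$ be a limit variety of their jets, with coordinates $(x,x')$, and let $Y\subseteq\PP^m$ be the closure of its image under $(x,x')\mapsto[x]$. Then $Y$ is non-degenerate and $\dim Y\geq1$. Its dual variety $Y^\vee$ is a proper closed set, which is empty if $Y=\PP^m$.

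Let $W\subseteq\A^{2m+2}$ be a geometrically irreducible $F$-variety of positive dimension, with coordinates $(y,y')$, not contained in $\{y=0\}$. On $V\times W$ consider the functions
$$g:=\langle x,y\rangle,\qquad g':=\langle x',y\rangle+\langle x,y'\rangle .$$
On jets we have $g'=\delta g$. A geometric component $\cD$ of $\{g=0\}$ is \emph{main} if it dominates $V$ and is not contained in $\{y=0\}$. A main component also dominates $W$. Otherwise it would be $V\times W'$ for a divisor $W'$, and non-degeneracy of $Y$ would force $y=0$ on $W'$. We call a main component \emph{invariant} if $g'$ vanishes on it.

\begin{prop}\label{prop:aux}
After discarding finitely many $a_i$, there are a constant $C$, functions $\lambda_i\geq 0$ with $\|\lambda_i\|\leq C$, and non-zero elements $\Phi_n\in F[W]$ with the following property. Let $b$ be a vector with $\hat b\in W$, $\Phi_n(\hat b)\neq0$ and $\langle a_i,b\rangle\neq0$. Put $\mu_i(v):=v(\langle a_i,b\rangle)$ for finite $v$, and $\kappa:=1+\st(h(b)/H)$.
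\begin{enumerate}
\item If there is no invariant component, then $\|\max_{i\leq n}(\mu_i-1-\lambda_i)^+\|\leq C\kappa\sqrt n$.
\item If $[y]\notin Y^\vee$ generically on $W$, then $\|\max_{i\leq n}(\mathbf 1_{\mu_i\geq2}-\lambda_i)^+\|\leq C\kappa\sqrt n$.
\end{enumerate}
If $F=E^0$, then moreover $\|\lambda_i\|=0$.
\end{prop}

\begin{proof}
In case (1), let $\mathfrak b:=(g,g')\subseteq F[V\times W]$. In case (2), add to this ideal all $c$ such that $cg'\in(g)$.

In both cases $\mathfrak b$ vanishes on no main component $\cD$. In (1) this is the assumption. In (2), the generic point of $\cD$ is generic in both factors, and there the hyperplane $y$ is transversal to $Y$. So $g$ is a uniformizer along $\cD$. If $g'$ vanishes on $\cD$, then $cg'\in(g)$ for some $c$ not vanishing on $\cD$.

Choose generators of $\mathfrak b$ with coefficients in $\bR$. In case (2), scale each additional generator $c$ so that $cg'=qg$, where $q$ has coefficients in $\bR$. For finite $v$, let $\beta_i(v)$ be the least valuation of a generator at $(\hat a_i,\hat b)$. In case (1), $\beta_i\geq\mu_i-1$. In case (2), $\beta_i\geq1$ wherever $\mu_i\geq2$, since there $v(g')=v(g)-1\geq1$. So it is enough to bound $\|\max_{i\leq n}(\beta_i-\lambda_i)^+\|$.

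Let $w_1,\dots,w_e$ be coordinates on $W$ which form a transcendence basis. Over the generic point of $V$, the zero set of $\mathfrak b$ has codimension at least two in $W\setminus\{y=0\}$. Hence its projection to $\A^e$ is annihilated by two coprime non-zero polynomials $P,Q\in F(V)[w]$. Apply the Nullstellensatz, replace $P,Q$ by powers, and clear denominators. We may then assume that, for some $s$ and every coordinate $y_c$, the functions $y_c^sP$ and $y_c^sQ$ are combinations of the generators, and that all polynomials involved have coefficients in $\bR\cap F$. Since $b$ is primitive, $P$ and $Q$ have valuation at least $\beta_i(v)$ at $(\hat a_i,\hat b)$.

For all but finitely many $i$, the polynomials $P(\hat a_i,w)$ and $Q(\hat a_i,w)$ are non-zero and coprime in $\bK[w]$. Divide them by the greatest common divisor $\gamma_i\in\bR$ of their coefficients, and put $\lambda_i(v):=v(\gamma_i)$. Lemma~\ref{lem:siegel} now applies, with $T\leq CH$, and with $T=o(H)$ if $F=E^0$. It gives a non-zero $\Phi_n\in F[w]$ such that $v(\Phi_n(\hat b))\geq\beta_i(v)-\lambda_i(v)$ for all $i\leq n$ and all finite $v$. Finally, $\Phi_n(\hat b)$ is a non-zero element of $\bR$ of degree at most $C\sqrt n\,(T+h(b))$.
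\end{proof}

The first application will exclude heights of different orders of magnitude.

\begin{fact}[\cite{BM}]\label{fact:BM}
Let $S$ be a finite set of places of $\C(t)$. If $u_0+\dots+u_r=0$, where the $u_i$ are $S$-units and no proper non-empty subsum vanishes, then $h(u_0:\dots:u_r)\leq\binom r2\max(|S|-2,0)$.
\end{fact}

\begin{lemma}\label{lem:dominant}
Let $(a_i)_{i\in\N}$ be in general position and indiscernible over vectors $b,b'$, with all $\langle a_i,b\rangle$ and $\langle a_i,b'\rangle$ non-zero. Suppose that $H:=h(b)\geq1$, that $b'$ and the $a_i$ have height $o(H)$, and that the cross-ratios of $a_i,a_{i'}$ and $b,b'$ have $o(H)$ simple zeros. Then $b\in Y^\vee$.
\end{lemma}

\begin{proof}
Suppose not. Apply Proposition~\ref{prop:aux}(2) with $F=E^0$ and with $W$ the locus of $\hat b$ over $E^0$. The condition $\Phi_n(\hat b)\neq0$ is then automatic.

Let $Z_i$ be the set of finite zeros of $\langle a_i,b\rangle$, and fix $n$. Outside a set of $o(H)$ places, two things hold. Each place lies in at most $m$ of $Z_1,\dots,Z_n$, because the relevant determinants are units. And each place of $Z_i\setminus Z_0$ is a multiple zero, by the assumption on cross-ratios. Hence
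$$\sum_{i=1}^n|Z_i|\leq m\big(|Z_0|+C\sqrt n\,H\big)+o(H).$$
By indiscernibility, $\st(|Z_i|/H)$ does not depend on $i$. Letting $n\to\infty$ gives $|Z_i|=o(H)$.

The values $\langle a_0,b\rangle,\dots,\langle a_{m+1},b\rangle$ satisfy a linear relation with non-zero coefficients in $\bR\cap E^0$. Apply Fact~\ref{fact:BM} to a minimal vanishing subsum. It shows that $\langle a_i,b\rangle/\langle a_{i'},b\rangle\in E^0$ for some $i\neq i'$, hence for all. So $h(b)=o(H)$, a contradiction.
\end{proof}

Call a grid \emph{$H$-balanced} if all its heights are $O(H)$ and its two sequences are mutually indiscernible over $H$. The heights are then bounded by a single $CH$. For such a grid, we pass to increasing subsequences indexed by $\N$, and we let $V$ and $W$ be limit varieties over $E$ of the jets of the forms and of the points. By (G2), $W$ dominates $\PP^m$. For finite $v$, put $\mu_{ij}(v):=v(L_i(p_j))$ and $\bar\mu_{ij}:=\min(\mu_{ij},1)$. Define
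$$M(n):=\big\|\max_{1\leq i\leq n}\mu_{ij}\big\|,\qquad \bar M(n):=\big\|\max_{1\leq i\leq n}\bar\mu_{ij}\big\|.$$
These numbers do not depend on $j$ or on which $n$ forms are used.

\begin{lemma}\label{lem:average}
Let $\nu$ be $\mu$ or $\bar\mu$, and let $\lambda_i\geq0$ satisfy $\|\lambda_i\|\leq C$. Suppose that for every $r$ and all sufficiently large $n$ there is a set $J$ of $r$ indices with
$$\sum_{j\in J}\big\|\max_{1\leq i\leq n}(\nu_{ij}-\lambda_i)^+\big\|\leq Cn.$$
Then $\|\max_{1\leq i\leq n}\nu_{ij}\|=o(n)$.
\end{lemma}

\begin{proof}
Let $r>m$, and let $\theta(v)$ be the largest valuation of a determinant of $m+1$ of the points $p_j$, $j\in J$. Then $\|\theta\|\leq C_r$. Since $L_i$ is primitive, for given $i$ and $v$ at most $m$ indices $j\in J$ satisfy $\nu_{ij}(v)>\theta(v)$. Therefore
$$\sum_{j\in J}\max_i\nu_{ij}\leq r\theta+\sum_{j\in J}\max_i(\nu_{ij}-\lambda_i)^++m\sum_{i=1}^n\lambda_i.$$
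So $r\|\max_i\nu_{ij}\|\leq C_r+Cn$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{cor}\label{cor:noninv}
For an $H$-balanced grid, $\bar M(n)=o(n)$. If there is no invariant component, then also $M(n)=o(n)$.
\end{cor}

\begin{proof}
Let $i,j\geq1$. By (G3), outside $o(H)$ places, $\mu_{ij}=1$ implies $\mu_{i0}+\mu_{0j}+\mu_{00}\geq1$. So outside these places
$$\bar\mu_{ij}\leq\mathbf 1_{\mu_{ij}\geq2}+\mu_{i0}+\mu_{0j}+\mu_{00},\qquad \mu_{ij}\leq2(\mu_{ij}-1)^++\mu_{i0}+\mu_{0j}+\mu_{00},$$
and on them the error is at most $1$. For each $n$, Proposition~\ref{prop:aux} applies to all but finitely many $b=p_j$. Thus the hypothesis of Lemma~\ref{lem:average} holds for the functions $2\lambda_i+\mu_{i0}$, with the sum bounded by $Cr(\sqrt n+1)$.
\end{proof}

\section{Invariant components}\label{sec:ode}

Here we remove the extra assumption from Corollary~\ref{cor:noninv}. The Euler characteristic is denoted by $\chi$.

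\begin{fact}[\cite{Miy}; see also {\cite[Theorem 0.1]{Lan}}]\label{fact:MY}
Let $D$ be a reduced simple normal crossing divisor on a smooth complex projective surface $\cS$. If a positive multiple of $K_\cS+D$ is effective, then $(K_\cS+D)^2\leq3\chi(\cS\setminus D)$.
\end{fact}

\begin{fact}\label{fact:ss}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{DM})} Consider a curve of genus $\gamma\geq1$ over $\C(t)$ with a rational point and with good reduction outside $S$. It acquires semistable reduction over a cover $B\to\PP^1$ which is \'etale outside $S$ and whose degree is bounded in terms of $\gamma$.
\item \textup{(\cite{Ara,Del} and Noether's formula)} Let $\cS\to B$ be a relatively minimal semistable fibration of genus $\gamma\geq1$ with $\cS$ smooth. Let $S\subset B$ be a finite set containing the critical values, $|S|\geq3$. Then $\omega_{\cS/B}$ is nef, and the total number of nodes in the fibres is at most $6\gamma(|S|-\chi(B))$.
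\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:surface}
Let $f\colon\cS\to B$ be a projection $\PP^1\times\PP^1\to\PP^1$ or a fibration as in Fact~\ref{fact:ss}(2). Let $S\subset B$ be finite and contain the critical values, $|S|\geq3$, and put $\Psi:=f^{-1}(S)$. Let $G$ be a reduced curve with $c$ components, none of them vertical, which include sections $\sigma_0,\dots,\sigma_n$, $n\geq1$.

Blow up singular points of the reduced total transform of $\Psi+G$ until it has simple normal crossings and each $\sigma_i$ is separated from the rest of $G$. For a centre $q$, let $m_q$ be the multiplicity of the strict transform of $G$ at $q$. Let $\cQ$ be the set of centres lying on the strict transform of some $\sigma_i$, other than the points of $\cS\setminus\Psi$ itself. Then
$$\sum_{q\in\cQ}(m_q-1)\leq3\chi\big(\cS\setminus(\Psi\cup G)\big)+2c-(K_\cS+\Psi)\cdot(K_\cS+\Psi+G).$$
\end{lemma}

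\begin{proof}
At each stage, let $G$ be the strict transform, and let $\Psi$ be the reduced transform together with all exceptional curves. Then $\Psi$ has normal crossings. Suppose it has $\epsilon\in\{0,1,2\}$ branches at a centre $q$. The blow-up adds $2-\epsilon$ times the exceptional curve to the pull-back of $K+\Psi$. So it increases $(K+\Psi)\cdot(K+\Psi+G)$ by $(2-\epsilon)(m_q-2+\epsilon)$. This is non-negative, as $m_q+\epsilon\geq2$. For $q\in\cQ$ we have $\epsilon=1$, since a section meets a fibre with total multiplicity one. The increase is then $m_q-1$.

Let $D=\Psi+G$ be the final divisor. By adjunction, $(K+D)\cdot G\geq-2c$. So it remains to apply Fact~\ref{fact:MY}, and for that we need a multiple of $K+D$ to be effective. In fibre genus at least one, this holds already for $K_\cS+\Psi=\omega_{\cS/B}+f^*(K_B+S)$, which is either nef and big or the pull-back of an ample divisor. In genus zero, $D$ is connected and its dual graph contains a cycle, made from two sections and two fibres. Riemann--Roch on a rational surface gives $h^0(K+D)\geq p_a(D)\geq1$.
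\end{proof}

The next lemma is the uniqueness theorem for solutions of a differential equation, applied at all good places at once.

\begin{lemma}\label{lem:cauchy}
Let $\cC$ be a smooth projective geometrically irreducible curve over $E$, and $\phi\colon\cC\to\PP^m$ a non-constant morphism over $E$. Let $(c_i)_{i\in\N}$ be distinct points of $\cC(E)$. Suppose that $\delta(z(c_i))=z'(c_i)$ for almost all $i$, where $z,z'\in E(\cC)$ and $z$ is non-constant. Then there is an internal set $S\ni\infty$ of $O(H)$ places outside which $\cC$ has good reduction, $\phi$ extends to a finite morphism, and, after discarding finitely many, the $c_i$ have pairwise distinct reductions.
\end{lemma}

\begin{proof}
Extend $\delta|_E$ to the derivation $\partial$ of $E(\cC)$ with $\partial z=z'$. Differentiating minimal polynomials shows that, for each $s\in E(\cC)$, we have $\delta(s(c_i))=(\partial s)(c_i)$ for almost all $i$.

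Embed $\cC$ in a projective space, and let $s$ be the tuple of coordinates of an affine chart. The open part of this chart of $\cC$ on which $\partial s$ is regular has coordinate ring $E[s,\partial s]$. On its square, the diagonal is cut out by $s(P)-s(P')$. Hence
$$\partial s(P)-\partial s(P')=\Theta\cdot(s(P)-s(P')),$$
where $\Theta$ is a matrix of polynomials over $E$ in the values of $s$ and $\partial s$ at $P$ and $P'$.

Take a finitely generated subring of $E$ which contains the coefficients of these matrices for all charts, and over which $\cC$ and $\phi$ spread out to a smooth projective family and a finite morphism. Let $S$ consist of $\infty$ and the poles of its generators. Suppose that $c_i$ and $c_{i'}$ have the same reduction at $v\notin S$. In a suitable chart, the non-zero vector $u:=s(c_i)-s(c_{i'})$ has positive valuation and $\delta u=\Theta u$ with $\Theta$ integral. This contradicts $v(\delta u)=v(u)-1$.
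\end{proof}

\begin{prop}\label{prop:shared}
For a non-constant $H$-balanced grid, $M(n)=o(n)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:noninv}, we can assume that there is an invariant component $\cD$. Recall that $Y$ is the variety traced by the forms.

\medskip
\emph{Case 1: $\dim Y\geq2$.} We show that the grid is constant, so that this case does not occur. Put $V^\circ:=V\setminus\{x=0\}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the set $V^\circ\cap\{\langle x,y\rangle=0\}$ is irreducible for general $y$. So, for $(y,y')$ in a dense open subset of $W$, it is contained in the fibre of $\cD$. For such $(y,y')$ and all $(x,x')\in V^\circ$,
\begin{equation}\label{eq:inv}
\langle x,y\rangle=0\implies\langle x,y'\rangle=-\langle x',y\rangle.
\end{equation}
A general hyperplane section of $Y$ spans its hyperplane. Hence $y'$ modulo $y$ is determined by $y$, i.e.\ it is the value of a rational vector field $\eta$ on $\PP^m$.

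Let $\Lambda\subset\PP^m$ be a general line. The forms $x$ coming from $V^\circ$ and vanishing on $\Lambda$ span the annihilator of $\Lambda$, since a general section of $Y$ of codimension two is non-degenerate. By \eqref{eq:inv}, the component of $\eta$ normal to $\Lambda$ is regular along $\Lambda$. Suppose $\eta$ has a pole along a divisor. Then $\Lambda$ meets that divisor transversally, at a general point and in a general direction. As $m\geq2$, the normal component has a pole there, a contradiction.

So $\eta$ is regular. That is, $y'\equiv Ay$ modulo $y$ on $W$, for a matrix $A$. Now \eqref{eq:inv} gives $x'\equiv-xA$ modulo $x$ on $V$. Therefore $\delta(L_i(p_j))/L_i(p_j)$ has the form $\alpha_i+\beta_j$, and all cross-ratios have derivative zero.

\medskip
\emph{Case 2: $\dim Y=1$.} For general $(x,x')\in V$, the fibre of $\cD$ contains a component of $W\cap\{\langle x,y\rangle=0\}$ which dominates the hyperplane $x=0$ of $\PP^m$. This holds because $\cD$ dominates $W$ and $W\to\PP^m$ is generically flat. For given $[x]$ there are finitely many such components. The vanishing of $g'$ on one of them determines $x'$ modulo $x$. So the image of $V$ in the tangent bundle of the dual projective space is a curve.

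Let $\cC$ be its smooth projective model, $\phi\colon\cC\to Y$ the natural map, and $c_i\in\cC(E)$ the point given by $\hat L_i$. Apply Lemma~\ref{lem:cauchy}, with $z$ a non-constant ratio of two coordinates on $Y$, and enlarge $S$ so that $|S|\geq3$.

If $\cC$ has genus zero, identify it with $\PP^1$ over $E$ before applying the lemma, and take $B=\PP^1$ and $\cS=\PP^1\times\PP^1$. Otherwise, let $\cS\to B$ be the minimal regular model over the cover from Fact~\ref{fact:ss}(1), and replace $S$ by its preimage. In both cases $\chi(B\setminus S)$ is $O(H)$ in absolute value. Also $\sum_ws_w=O(H)$, where $s_w$ is the number of nodes over $w\in B$.

Let $\sigma_i$ be the section given by $c_i$. These sections are pairwise disjoint over $B\setminus S$. Let $\Gamma_j\subset\cS$ be the closure of the divisor of zeros of $\langle\phi,p_j\rangle$ on $\cC$, and let $d_0$ be the degree of this divisor. By (G2), after passing to a subsequence of the points, all sums $\Gamma=\Gamma_0+\dots+\Gamma_r$ are reduced. Fix $r$ and $n$, and apply Lemma~\ref{lem:surface} to $G=\Gamma+\sigma_0+\dots+\sigma_n$.

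Let $t_j$ be the number of $w\notin S$ over which some $\sigma_i$, $i\leq n$, meets $\Gamma_j$. Below such a point some $\mu_{ij}$ is positive, so
$$\st(t_j/H)\leq C\bar M(n+1)=o(n).$$
The curve $\Gamma$ is \'etale over the complement of at most $C_rH$ points of $B$. Additivity of the Euler characteristic therefore gives
$$\chi(\cS\setminus(\Psi\cup G))\leq(C_r+Cn)H+d_0\sum_{j\leq r}t_j.$$
Moreover, $(K_\cS+\Psi)\cdot(K_\cS+\Psi+G)\geq-(C_r+Cn)H$. In positive genus this follows from nefness. In genus zero it follows by direct computation, as $h(c_i)\leq CH$.

The local intersection number $(\sigma_i\cdot\Gamma_j)_w$ is the sum of the multiplicities of $\Gamma_j$ at the centres on $\sigma_i$ over $w$. At $q\in\cQ$, the multiplicities of $\Gamma_0,\dots,\Gamma_r$ add up to at most $m_q-1$. The remaining centres on the sections contribute at most $d_0\sum t_j$. Hence, for each $r$ and all sufficiently large $n$,
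\begin{equation}\label{eq:contact}
\sum_{j=0}^r\sum_w\max_{i\leq n}(\sigma_i\cdot\Gamma_j)_w\leq\sum_{q\in\cQ}(m_q-1)+d_0\sum_{j\leq r}t_j\leq CnH.
\end{equation}
In particular, $\sum_w(\sigma_0\cdot\Gamma_0)_w=O(H)$.

It remains to compare these numbers with $\mu_{ij}$. The function $f_j:=\langle\phi,p_j\rangle/\langle\phi,p_0\rangle$ has divisor $\Gamma_j-\Gamma_0$ plus a vertical part. In a given fibre, intersect this divisor with the union of the components whose coefficient exceeds a given number. This shows that the coefficients of adjacent components differ by at most $d_0$. Thus
$$w\big(f_j(c_i)/f_j(c_0)\big)\leq(\sigma_i\cdot\Gamma_j)_w+(\sigma_0\cdot\Gamma_0)_w+d_0s_w.$$
If $w$ lies over a finite place $v$, the left side is a positive integer multiple of $(\mu_{ij}-\mu_{i0}-\mu_{0j}+\mu_{00})(v)$. By \eqref{eq:contact},
$$\sum_{j=1}^r\big\|\max_{1\leq i\leq n}(\mu_{ij}-\mu_{i0})^+\big\|\leq Cn$$
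for all sufficiently large $n$. Lemma~\ref{lem:average} finishes the proof.
\end{proof}

\section{Indiscernible sequences on the projective line}\label{sec:line}

For distinct $z,z'\in\PP^1(\bK)$, let $e_v(z,z')$ be the intersection number of their graphs over the place $v$. It satisfies the ultrametric inequality, and $\sum_ve_v(z,z')=h(z)+h(z')$. This section is devoted to the following result.

\begin{prop}\label{prop:line}
Let $(z_i)_{i\in\N}$ be distinct points of $\PP^1(E)$, indiscernible over $H$, and suppose that
$$P(n):=\big\|\max_{1\leq i\leq n}e_v(z_0,z_i)\big\|=o(n).$$
Then a M\"obius transformation $\gamma$ over $E$ sends all $z_i$ into $\PP^1(E^0)$. It also sends into $\PP^1(E^0)$ every further point $u\in\PP^1(E)$ with $\|\max_{1\leq i\leq n}e_v(u,z_i)\|=o(n)$.
\end{prop}

A \emph{cluster} of a finite set of points is a triple $(v,s,I)$, where $s\geq1$ and $I$ is a class, of size at least two, of the equivalence relation $e_v\geq s$. Clusters correspond to the points, infinitely near ones included, through which at least two graphs pass. We write $\sum_I$ for a sum over all clusters. For $n$ points,
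\begin{equation}\label{eq:pairs}
\sum_I|I|(|I|-1)=2(n-1)\sum_ih(z_i).
\end{equation}
Put $\psi_B(k):=\sum_{j=0}^{k-1}\min(1,j/B)$.

\begin{lemma}\label{lem:det}
Let $B\geq12$ and $n=AB$. Let $z_1,\dots,z_n\in\C(t)$ be such that the determinant $\Delta$ with rows $(z_i^a(\delta z_i)^b)_{0\leq a<A,\,0\leq b<B}$ is non-zero. Then
$$\frac B4\sum_{|I|\geq8B^2}|I|\leq\sum_I\psi_B(|I|)+3B\sum_ih(z_i).$$
\end{lemma}

\begin{proof}
Let $O:=\C[[\varpi]]$, and let $\Lambda$ be the module of polynomials in $O[Z,Z']$ of degree less than $B$ in $Z'$. The operator $Tf:=f(\varpi Z,Z+\varpi Z')$ preserves $\Lambda$. If $\zeta=\varpi\xi$, then $f(\zeta,\dot\zeta)=(Tf)(\xi,\dot\xi)$, where the dot means $d/d\varpi$. Say that $f$ has weight $w$ if $Tf\in\varpi^w\Lambda$. We use two bases of $\Lambda$.

The monomial $Z^aZ'^b$ has weight $a$. In this basis, any $k$ weights have sum at least
$$\sum_{j<k}\lfloor j/B\rfloor\geq\frac{k(k-1)}{2B}-\psi_B(k).$$

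The second basis consists of the monomials of total degree less than $B-1$, which have weight $0$, and the elements
$$Z^\alpha(Z-\varpi Z')^\beta Z'^{\,B-1-\beta}\qquad(\alpha\geq0,\ 0\leq\beta<B).$$
These have weight $\alpha+2\beta$, since $T(Z-\varpi Z')=-\varpi^2Z'$. Take $k\geq8B^2$ elements of this basis, $k_\beta$ of them of the latter kind with a given $\beta$. Then $k':=\sum k_\beta\geq k-B^2/2$. Completing squares, the sum of their weights is at least
\begin{align*}
\sum_\beta\Big(\binom{k_\beta}2+2\beta k_\beta\Big)&\geq\frac{k'^2}{2B}+\Big(B-\frac32\Big)k'-\frac{B^3}2\\
&\geq\frac{k^2}{2B}+\frac{B-3}2\,k-B^3\geq\frac{k(k-1)}{2B}+\frac{Bk}4.
\end{align*}
Let $G(k)$ be this last bound for $k\geq8B^2$, and the first bound otherwise.

For $f_1,\dots,f_k\in\Lambda$ and distinct $\zeta_1,\dots,\zeta_k\in O$, we claim that $\det(f_a(\zeta_i,\dot\zeta_i))$ has valuation at least $\sum_IG(|I|)$, summed over the clusters of the $\zeta_i$ at $\varpi=0$. We argue by induction on the largest valuation of a difference $\zeta_i-\zeta_{i'}$. By Laplace expansion we can assume that $k\geq2$ and that all $\zeta_i$ have the same residue. After a translation, $\zeta_i=\varpi\xi_i$. Expand the $f_a$ in the appropriate basis. By multilinearity, the determinant is $\varpi^{G(k)}$ times an $O$-linear combination of determinants of the same kind for the $\xi_i$, up to rounding the exponent up. The claim follows.

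Now fix a place $v$, with uniformizer $\varpi=t-v$ or $1/t$. Then $\delta$ is an $O$-multiple of $d/d\varpi$. If $z_i$ has a pole at $v$, put $\zeta_i:=1/z_i$ and multiply the $i$-th row by $\zeta_i^{A+2B}$. Its entries become $\pm\zeta_i^{A+2B-a-2b}(\delta\zeta_i)^b$. Laplace expansion and the claim give
$$v(\Delta)\geq\sum_{I\text{ at }v}G(|I|)-(A+2B)\sum_i\max(0,-v(z_i)).$$
Summing over $v$, we get $\sum_IG(|I|)\leq(A+2B)\sum_ih(z_i)$. Subtract \eqref{eq:pairs} divided by $2B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Put $h_0:=\st(h(z_i)/H)$. For a set of $n$ terms of the sequence, write $\sum^*_I$ for the standard part of $H^{-1}\sum_I$. By indiscernibility, such sums of a function of $|I|$ depend only on $n$. In each cluster, count the elements other than the last one. This gives
$$Q(n):=\sum\nolimits^*_I(|I|-1)=\sum_{a=1}^{n-1}P(a)=o(n^2).$$

\begin{claim}\label{cl:partition}
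If $n=AB$ and $A\geq2$, then $\sum^*_I\psi_B(|I|)\leq4BQ(A)$.
\end{claim}

\begin{proof}[Proof of the claim]
Partition the $n$ points at random into $B$ blocks of size $A$. Then $BQ(A)$ is the normalized number of pairs consisting of a cluster and an element of it which shares its block with an earlier element of that cluster. For an element with $j$ predecessors in the cluster, this event has probability at least
$$1-(1-j/n)^{A-1}\geq1-e^{-j/(2B)}\geq\tfrac14\min(1,j/B).\qedhere$$
\end{proof}

\begin{claim}\label{cl:bounded}
The non-decreasing sequence $P(n)$ is bounded.
\end{claim}

\begin{proof}[Proof of the claim]
It is enough to show that $Q(n_0)\leq Cn_0$ for all $n_0\geq2$. Choose $\lambda\geq2$ such that $8n_0^2Q(\lambda)\leq\lambda^2$. Let $n\geq n_0$ be a multiple of $\lambda$, and call a cluster of $n$ points \emph{small} if $|I|\leq n/\lambda$. Claim~\ref{cl:partition}, with blocks of size $\lambda$, gives
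$$\sum\nolimits^*_{I\text{ small}}|I|(|I|-1)\leq8n^2Q(\lambda)/\lambda^2.$$
Choose a random sample of $n_0$ of the $n$ points. The expected normalized number of triples consisting of a small cluster and two sampled elements of it is then at most $1$.

A limit variety of the pairs $(z_i,\delta z_i)$ is either $\A^2$ or a curve. Suppose it is $\A^2$. Take $A=8\lambda B$ and $n=AB$, so that $n/\lambda=8B^2$, and choose the $n$ points so that $\Delta\neq0$. By Lemma~\ref{lem:det} and Claim~\ref{cl:partition},
$$\sum\nolimits^*_{|I|\geq8B^2}|I|\leq12nh_0+16Q(A).$$
A cluster $I$ contains on average $n_0|I|/n$ sampled points. Hence
$$Q(n_0)\leq1+n_0\big(12h_0+16Q(A)/n\big).$$
As $B\to\infty$, we have $Q(A)/n=8\lambda Q(A)/A^2\to0$. So $Q(n_0)\leq1+12h_0n_0$.

Now suppose the limit variety is a curve. Apply Lemma~\ref{lem:cauchy} to its smooth projective model, with $\phi=z$. Outside the resulting set $S$, every cluster has size at most $\deg z$, so it is small once $n$ is large. Thus some sample of $n_0$ points has all its clusters over a set $S'\supseteq S$ with $3\leq|S'|\leq|S|+2H+3$. Apply Lemma~\ref{lem:surface} to $S'$ and the $n_0$ graphs in $\PP^1\times\PP^1$. The centres in $\cQ$ are the clusters, and the Euler characteristic is $(n_0-2)(|S'|-2)$. We obtain
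$$\sum_I(|I|-1)\leq3n_0|S'|+2n_0+4|S'|+2\sum_ih(z_i)\leq Cn_0H.\qedhere$$
\end{proof}

Let $c(n):=\sum_I^*1$ be the normalized number of clusters of $n$ points. Adding $z_0$ to $z_1,\dots,z_n$ creates a new cluster at $(v,s)$ exactly when a unique $i$ satisfies $e_v(z_0,z_i)\geq s$. For each given $i$, the normalized number of such pairs $(v,s)$ is $P(n)-P(n-1)$, where $P(0):=0$. So
$$c(n+1)=\sum_{a=1}^na\,(P(a)-P(a-1)).$$
Since $P$ converges, $c(n)=o(n)$.

Take $n\geq2$ graphs in $\PP^1\times\PP^1$ and blow up all their clusters. Let $D$ consist of the strict transforms of the graphs and of two general fibres. As in Lemma~\ref{lem:surface}, $K+D$ is effective. The Euler characteristic of the complement of $D$ is the number of clusters. By \eqref{eq:pairs},
$$(K+D)^2=2(n-2)\sum_ih(z_i)-\sum_I(|I|-1)^2=\sum_I(|I|-1)-2\sum_ih(z_i).$$
Fact~\ref{fact:MY} gives $Q(n)-2nh_0\leq3c(n)$. Dividing by $n$, we get $\lim P(n)\leq2h_0=P(1)$.

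Hence $P(2)=P(1)$. This means that $\|\,|e_v(z_a,z_b)-e_v(z_a,z_c)|\,\|=0$ whenever $a<b<c$. A cross-ratio of $z_0,z_1,z_2,z_i$, for $i\geq3$, has valuation
$$e_v(z_0,z_2)-e_v(z_0,z_i)+e_v(z_1,z_i)-e_v(z_1,z_2).$$
So its height is $o(H)$. Let $\gamma$ send $z_0,z_1,z_2$ to $0,1,\infty$. Then $\gamma z_i\in\PP^1(E^0)$ for all $i$.

Finally, $\gamma$ changes each $e_v$ by at most $\theta(v)$, where $\|\theta\|<\infty$. We now have $\|e_v(\gamma z_i,\gamma z_{i'})\|=0$, so the ultrametric inequality gives
$$\big\|\max_{1\leq i\leq n}e_v(\gamma u,\gamma z_i)\big\|=\sum_{i=1}^n\|e_v(\gamma u,\gamma z_i)\|=n\,\st(h(\gamma u)/H).$$
The left side is $o(n)$, so $h(\gamma u)=o(H)$.
\end{proof}

\section{Uniform bounds}\label{sec:proofs}

We now prove Theorem~\ref{thm:grid} and deduce the results stated in the introduction. First we compare the heights in a grid.

\begin{prop}\label{prop:heights}
In a non-constant grid, $h(L_i)>0$, $h(p_j)=O(h(L_i))$ and $h(L_{i'})=O(h(L_i))$ for all $i,i',j$.
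\end{prop}

\begin{proof}
Suppose the second assertion fails. By indiscernibility, $h(p_j)>0$ and $h(L_i)=o(h(p_j))$ for all $i,j$. If $h(p_{j'})=o(h(p_j))$ for some $j'\neq j$, then by (G2) and indiscernibility we can choose such a pair with $p_j\notin Y^\vee$. This contradicts Lemma~\ref{lem:dominant}.

So the heights of the points are comparable. Put $H:=h(p_0)$. The forms and the points of positive index are an $H$-balanced grid, and $c:=\st(h(p_1)/H)>0$. The forms have height $o(H)$. By Cramer's rule and indiscernibility, $\|\mu_{i1}\|\geq c$ for all $i$. Determinants of $m+1$ forms have degree $o(H)$, so $nc\leq mM(n)$. This contradicts Proposition~\ref{prop:shared}.

The first assertion follows, since otherwise all heights would be zero. If the third fails, then $h(L_i)=o(h(L_{i'}))$ for some $i\neq i'$, and so $h(p_j)=o(h(L_{i'}))$. Apply Lemma~\ref{lem:dominant} with the points as the sequence, $b=L_{i'}$ and $b'=L_i$. Here $Y=\PP^m$, so $Y^\vee=\emptyset$, a contradiction.
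\end{proof}

The next lemma passes from the values $L_i(p_j)$ to the forms alone. For an $H$-balanced grid, let $I$ be a set of $m$ indices and $J$ a set of $n$ larger indices. Using finite places only, put
$$R(n):=\big\|\max_{i\in J}v(\det(L_I,L_i))\big\|.$$
This does not depend on $I$ and $J$.

\begin{lemma}\label{lem:transfer}
If $M(n)=o(n)$, then $R(n)=o(n)$.
\end{lemma}

\begin{proof}
For an $m$-element set $I\subseteq\{1,\dots,2n\}$, put $f_I:=1/\prod_{i\in I}L_i$. These functions are linearly independent. Indeed, multiply them by $\prod_{i\leq2n}L_i$ and evaluate at the points where $m$ of the hyperplanes meet; the resulting matrix is diagonal and invertible. By (G2), there are $\binom{2n}m$ points $p_j$ such that $\Delta:=\det(f_I(p_j))\neq0$. All entries are integral at $\infty$, so $\sum_{v\neq\infty}v(\Delta)\leq0$.

For each $I\subseteq\{1,\dots,n\}$, choose a coordinate form $\xi_I$ with $\kappa_I:=\det(L_I,\xi_I)\neq0$. For $i'>n$, Cramer's rule gives
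$$\kappa_If_I+\sum_{i\in I}c_if_{I\cup\{i'\}\setminus\{i\}}=\pm\frac{\det(L_I,L_{i'})\,\xi_I}{L_{i'}\prod_{i\in I}L_i},\qquad c_i\in\bR.$$
Fix a finite place $v$. For each such $I$, choose $i'\in\{n+1,\dots,2n\}$ maximizing $v(\det(L_I,L_{i'}))$, and replace the row $I$ by the above combination. The other rows in that combination are not themselves replaced, so $\Delta$ is multiplied by $\prod\kappa_I$. Estimating the new entries, we find
$$\sum_I\max_{i'}v(\det(L_I,L_{i'}))\leq v(\Delta)+\sum_Iv(\kappa_I)+(m+1)\sum_j\max_{i\leq2n}\mu_{ij}(v).$$
Summing over finite $v$ gives $\binom nmR(n)\leq C\binom nm+(m+1)\binom{2n}mM(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Suppose the grid is not constant. For a set $J$ of $m+3$ indices and $i\in J$, let $\eta_i(J)$ be the height of $L_i$ in the coordinates in which the other $m+2$ forms are the standard frame. The coordinates obtained from different $i\in J$ are rational functions of one another over $\Q$. So $\eta_i(J)=O(\eta_{i'}(J))$ for $i,i'\in J$. By Remark~\ref{rem:frame} and Proposition~\ref{prop:heights}, these heights are positive, and they change only by a bounded factor when one index is moved without crossing another. Any two sets $J$ are connected by finitely many such moves. Hence all the $\eta_i(J)$ are comparable.

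Choose a frame among the forms of negative index, and put $H:=h(L_0)$ in the corresponding coordinates. Every $\eta_i(J)$ is comparable to $H$. By Proposition~\ref{prop:heights}, the forms of positive index and the points are an $H$-balanced grid. By Proposition~\ref{prop:shared} and Lemma~\ref{lem:transfer}, $R(n)=o(n)$.

Reindex by $\N$ as before, and put $J:=\{1,\dots,m+3\}$. Let $I\subset J$ have $m-1$ elements. Choose, definably from $L_I$, a basis $q,q'\in(\bR\cap E)^{m+1}$ of the common kernel of these forms. For $i\notin I$, put $z_i:=(L_i(q):L_i(q'))$. For some fixed $\kappa\in E^\times$,
$$L_i(q)L_{i'}(q')-L_i(q')L_{i'}(q)=\kappa\det(L_I,L_i,L_{i'}).$$
At finite places, $e_v(z_i,z_{i'})$ is at most the valuation of the left side. At $\infty$ it is at most $CH$. So for any $a\notin I$ and any $n$ indices $i>\max(a,m+3)$,
$$\big\|\max_ie_v(z_a,z_i)\big\|\leq R(n)+C=o(n).$$
Apply Proposition~\ref{prop:line} to $(z_i)_{i>m+3}$ and to the four further points $z_a$, $a\in J\setminus I$. The cross-ratios of these four points lie in $E^0$.

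As $I$ varies, these cross-ratios include all ratios of coordinates of $L_{m+3}$ in the frame $L_1,\dots,L_{m+2}$. Thus $\eta_{m+3}(J)=o(H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose the theorem fails. By transfer, there is an internal counterexample with $N_0$, $d$ and $1/\varepsilon$ infinite. Distinguish $m+3$ of the forms. If the arrangement is not defined over $\bk$ in any coordinates, choose them so that they witness this.

The set $\Sigma$ is Zariski dense over $\bK$. By saturation, it contains a sequence of points whose affine coordinates are algebraically independent over $\C$. Any hypersurface contains only finitely many of these. By Ramsey's theorem and saturation, we obtain a grid of forms from the arrangement and points from $\Sigma$ which is indiscernible over the distinguished forms. By Theorem~\ref{thm:grid}, it is defined over $\bk$ in the coordinates given by one of its frames.

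Each distinguished form $L$ has height zero in these coordinates. Otherwise Lemma~\ref{lem:dominant} would apply to the points of the grid, with $b=L$, with $b'$ a form of the grid, and with $Y^\vee=\emptyset$. So the whole arrangement is defined over $\bk$ in some coordinates. These agree with ours up to $\mathrm{PGL}_{m+1}(\bk)$, since $m+2$ forms are defined over $\bk$ in both. The points of the grid are defined over $\bk$, so we did not have a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $N_0\geq m+2$ and $d$ as in Theorem~\ref{thm:C}. We show that $d+2$ works. Cross-ratios formed with points of $\pi(X(K))$ are $\ell$-th powers, so they have no simple zeros. Part (2) follows by applying Theorem~\ref{thm:C} to the set of non-constant points.

For (1), suppose that $\pi(X(K))$ lies on no hypersurface of degree at most $d+2$. For each $i$, apply Theorem~\ref{thm:C} to its points with $L_1L_i\neq0$. The resulting coordinates are unique up to $\mathrm{PGL}_{m+1}(\C)$. In them, each $L_i$ is $c_i\in K^\times$ times a form over $\C$, and there is a point of $\pi(X(K))\cap\PP^m(\C)$ with $L_1L_i\neq0$. So $c_i/c_1$ is an $\ell$-th power, and $X$ is constant.
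\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is enough to prove (1) and (2) separately. Suppose one of them fails for all $N_1$, $U$ and $M$. By saturation, there is an internal $X$ with an infinite sequence of forms whose affine coordinates are algebraically independent over $\C$, and an infinite sequence of distinct points of $\pi(X(\bK))$. In case (1), we can require that no point lies in the constant set determined by a projective frame of a subspace made of earlier points. In case (2), we can require that there is no line as in the statement. We can also assume that the two sequences are mutually indiscernible and indexed by $\Q$.

The points span a subspace $\Lambda$ of dimension $m'\geq1$, and they are in general position in it. By algebraic independence, every hypersurface of the dual of $\Lambda$ contains only finitely many of the restrictions of the forms. Choose coordinates on $\Lambda$ using $m'+1$ of the points. The later points and the restricted forms are a grid, with the roles of points and forms exchanged. By Theorem~\ref{thm:grid}, they are all defined over $\bk$ in suitable coordinates on $\Lambda$.

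In case (1), this contradicts the choice of the points. In case (2), a general line of $\Lambda$ defined over $\bk$ meets $r$ of the hyperplanes in distinct points with constant cross-ratios, again a contradiction.
\end{proof}

The following varieties are quotients of the fibred powers to which one would apply Lang's conjecture in order to get Theorem~\ref{thm:A} conditionally.

\begin{cor}\label{cor:lang}
Let $m\geq1$, let $N$ be large in terms of $m$, and let $\ell\geq2$. Let $\mathcal Y$ be the variety of complex $N\times N$ matrices $(z_{ij})$ with non-zero entries, with first row and first column equal to $1$, and with $\operatorname{rank}(z_{ij}^\ell)\leq m+1$. Then the rational curves in $\mathcal Y$ are not Zariski dense.
\end{cor}

\begin{proof}
Let $d$ be as in Theorem~\ref{thm:A}, and put $D:=\binom{d+m}m$. On a dense open subset of $\mathcal Y$ we have $z_{ij}^\ell=L_i(p_j)$, where the forms and the points are in general position, and no $D$ of either lie on a hypersurface of degree $d$. A rational curve meeting this subset gives such forms and points over $K$.

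By Theorem~\ref{thm:A}, in some coordinates all the forms and all but fewer than $D$ of the points are projectively defined over $\C$. By symmetry, in some coordinates all the points are defined over $\C$. If $N\geq D+m+2$, the two systems share a constant frame of points, so they agree up to $\mathrm{PGL}_{m+1}(\C)$. Hence the cross-ratios $z_{ij}^\ell$ are constant, a contradiction.
\end{proof}

\section{What happens on the exceptional hypersurface?}\label{sec:last}

The hypersurface in Theorem~\ref{thm:A} and the open set in Theorem~\ref{thm:B} are both needed. Take $m=\ell=2$, distinct elements $a_i\in K$, and $L_i(x):=x_0+a_ix_1+a_i^2x_2$. These forms are in general position, and
$$L_i(u^2,2u,1)=(u+a_i)^2$$
for every $u\in K$. So $\pi(X(K))$ contains a conic. Its points have unbounded height, so they are not covered by finitely many constant sets.

For special hyperplanes, we do not control the points inside the exceptional hypersurface. Such points lead to grids in which neither sequence is Zariski dense. Our proof needs density of one of the sequences in Lemma~\ref{lem:transfer}, which makes it possible to project the other sequence to a line.

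\begin{problem}
For $N$ large in terms of $m$, is the degree of the Zariski closure of $\pi(X(K))$ bounded in terms of $m$ and $N$, for all smooth Fermat complete intersections $X$?
\end{problem}

\begin{thebibliography}{BDHS}

\bibitem[Abr]{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem[AV]{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996), 20--34.

\bibitem[Ara]{Ara} S. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 1269--1293.

\bibitem[BJ]{BJ} F. Bartsch and A. Javanpeykar, \emph{Parshin's method and the geometric Bombieri--Lang conjecture}, arXiv:2407.10706.

\bibitem[BDHS]{BDHS} I. Ben Yaacov, P. Destic, E. Hrushovski and M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

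\bibitem[Bog]{Bog} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[BM]{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem[Cap]{Cap} L. Caporaso, \emph{On certain uniformity properties of curves over function fields}, Compositio Math. 130 (2002), 1--19.

\bibitem[CHM]{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. 17 (2008), 295--333.

\bibitem[DR]{DR} L. Darondeau and E. Rousseau, \emph{Quasi-positive orbifold cotangent bundles: pushing further an example by Junjiro Noguchi}, arXiv:2006.13515.

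\bibitem[Del]{Del} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 1--19.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[D\'er]{Der} C. D\'erand, \emph{Hyperbolicity of smooth logarithmic and orbifold pairs in $\PP^n$}, arXiv:2406.04069.

\bibitem[DGH]{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. 194 (2021), 237--298.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Lan]{Lan} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[LY]{LY} N. Looper and J. W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

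\bibitem[Miy]{Miy} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem[Nog]{Nog} J. Noguchi, \emph{A higher dimensional analogue of Mordell's conjecture over function fields}, Math. Ann. 258 (1981), 207--212.

\bibitem[Voj]{Voj} P. Vojta, \emph{Diophantine inequalities and Arakelov theory}, appendix to S. Lang, Introduction to Arakelov theory, Springer, 1988.

\bibitem[Xie]{Xie} J. Xie, \emph{Recent progress on the geometric Bombieri--Lang conjecture}, arXiv:2607.02165.

\bibitem[XY]{XY} J. Xie and X. Yuan, \emph{Partial heights, entire curves, and the geometric Bombieri--Lang conjecture}, arXiv:2305.14789.

\end{thebibliography}

\end{document}
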